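\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Ld}{\mathrm L}
\newcommand{\Hs}{\mathrm H}
\newcommand{\W}{\mathrm W}
\newcommand{\E}{\mathrm E}
\newcommand{\D}{\mathrm D}
\newcommand{\X}{\mathrm X}
\newcommand{\V}{\mathrm V}
\newcommand{\Z}{\mathrm Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jv}{\langle v\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
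\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of concentration for the Vlasov-Navier-Stokes system on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ertzbischoff, Han-Kwan and Moussa showed that, in a smooth bounded domain of $\R^3$ with a no-slip and absorbing wall, weak solutions to the Vlasov-Navier-Stokes system with small data have a bounded particle density and an exponentially decaying energy. We give a short proof of their theorem, under a weaker and explicit smallness condition. It consists of one continuity argument on the $\Ld^1_t\Ld^4_x$ norm of the Brinkman force. The wall helps the proof: it removes fast particles, so that the velocity support is bounded at every positive time.
\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R^3$ is a smooth bounded domain. We are concerned with the Vlasov-Navier-Stokes system
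\begin{align}
\partial_t u+(u\cdot\nabla)u-\Delta u+\nabla\pi=F,\qquad \dv\,u&=0 &&\text{in }\R_+^*\times\Omega,\label{NS}\\
\partial_t f+v\cdot\nabla_x f+\dv_v\big((u-v)f\big)&=0 &&\text{in }\R_+^*\times\Omega\times\R^3,\label{Vl}
\end{align}
in which
\[
\rho_f:=\int_{\R^3}f\dd v,\qquad j_f:=\int_{\R^3}vf\dd v,\qquad F:=j_f-\rho_fu .
\]
It models a thin spray. Droplets with distribution function $f$ are dragged by a viscous incompressible fluid with velocity $u$ and pressure $\pi$, and they act back on it through the \emph{Brinkman force} $F$. The fluid adheres to the wall, and the wall absorbs the droplets. With $n(x)$ the outward normal, this reads
\begin{equation}\label{BC}
u=0\ \text{ on }\partial\Omega,\qquad f=0\ \text{ on }\Sigma^-:=\{(x,v)\in\partial\Omega\times\R^3\mid v\cdot n(x)<0\}.
\end{equation}

Global weak solutions have been constructed in several geometries, see for instance \cite{BDGM,BGM}. Because of friction, one expects $f(t)$ to approach a Dirac mass in velocity as $t\to+\infty$. For \eqref{NS}--\eqref{BC} and small data, this is the main theorem of Ertzbischoff, Han-Kwan and Moussa \cite{EHKM}.

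\medskip
\textbf{Main contribution.} We give a much shorter proof of that theorem, valid for every weak solution. Apart from elementary inequalities, it uses two classical facts about the fluid equations alone: the analyticity of the Stokes semigroup and weak-strong uniqueness. Both are stated in the Appendix. No result of \cite{EHKM} is used.

\subsection{Notations and weak solutions}

We write $\cO:=\Omega\times\R^3$, $\jv:=(1+|v|^2)^{1/2}$, $d_\Omega$ for the diameter of $\Omega$ and $\|\cdot\|_p$ for the norm of $\Ld^p(\Omega)$. The spaces $\Ld^p_{\dv}$ and $\Hs^1_{\dv}$ are the closures in $\Ld^p(\Omega)$ and $\Hs^1(\Omega)$ of the divergence-free fields of $\mathscr C_c^\infty(\Omega)$, and $\Hs^{-1}_{\dv}$ is the dual of $\Hs^1_{\dv}$. Unless stated otherwise, constants depend only on $\Omega$. The energy and the dissipation are
\[
\E(t):=\frac12\|u(t)\|_2^2+\frac12\int_\cO f(t)|v|^2,\qquad
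\D(t):=\|\nabla u(t)\|_2^2+\int_\cO f(t)|u(t)-v|^2 .
\]
We also set $\cT\psi:=\partial_t\psi+v\cdot\nabla_x\psi+(u-v)\cdot\nabla_v\psi$.

\begin{definition}[Initial data]\label{def:data}
A pair $(u_0,f_0)$ is admissible if $u_0\in\Ld^2_{\dv}$, $0\le f_0\in\Ld^1\cap\Ld^\infty(\cO)$ and $M_2f_0<\infty$. Here and below,
\[
M_kf_0:=\int_\cO|v|^kf_0,\qquad N_qf_0:=\big\|(1+|v|^q)f_0\big\|_{\Ld^\infty(\cO)} .
\]
For such data we define
\[
g(v):=\|f_0(\cdot,v)\|_\infty,\qquad K:=\int_{\R^3}\jv^{-1/4}g(v)\dd v .
\]
\end{definition}

For $q>3$ we have $g\le N_qf_0/(1+|v|^q)\le 2N_qf_0/(1+|v|^3)$. Hence $g\in\Ld^1(\R^3)$ if $N_qf_0<\infty$, and
\begin{equation}\label{KN}
1+K\le C_0(1+N_qf_0),\qquad\text{with $C_0$ an absolute constant.}
\end{equation}
The weight in $K$ is there only to make $C_0$ independent of $q$.

\begin{definition}[Weak solution]\label{def:weak}
A weak solution with admissible data $(u_0,f_0)$ is a pair $(u,f)$ with the following properties.
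\begin{enumerate}
\item The field $u\in\Ld^\infty_\loc(\R_+;\Ld^2_{\dv})\cap\Ld^2_\loc(\R_+;\Hs^1_{\dv})$ is a Leray solution of \eqref{NS} with datum $u_0$ and force $F\in\Ld^2_\loc(\R_+;\Hs^{-1}_{\dv})$. That is, it solves \eqref{NS} weakly and, for almost every $t$,
\begin{equation}\label{Leray}
\frac12\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2\dd s\le\frac12\|u_0\|_2^2+\int_0^t\langle F,u\rangle\dd s .
\end{equation}
\item The function $0\le f\in\Ld^\infty_\loc(\R_+;\Ld^1\cap\Ld^\infty(\cO))$ is a renormalized solution of \eqref{Vl} with datum $f_0$. That is, it has a bounded trace $\gamma f$ vanishing on $\Sigma^-$ and, for all $t>0$, $\beta\in\mathscr C^1(\R)$ and $\psi\in\mathscr C^\infty_c([0,t]\times\R^6)$,
\begin{equation}\label{Green}
\Big[\int_\cO\beta(f)\psi\Big]_0^t+\int_0^t\!\!\int_{\partial\Omega\times\R^3}\beta(\gamma f)\,\psi\,v\cdot n
=\int_0^t\!\!\int_\cO\Big(\beta(f)\,\cT\psi+3\big(f\beta'(f)-\beta(f)\big)\psi\Big).
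\end{equation}
\item For $s=0$ and almost every $s>0$, and for all $t\ge s$,
\begin{equation}\label{energy}
\E(t)+\int_s^t\D(\tau)\dd\tau\le\E(s).
\end{equation}
\end{enumerate}
\end{definition}

These are the definitions of \cite{EHKM}, with two requirements dropped. We do not ask that $\int_\cO f_0=1$, and we ask for \eqref{Leray} only from time $0$.

Take $\beta(z)=|z|^r$ with $r>1$ and $\psi\ge0$ in \eqref{Green}. The boundary term is then nonnegative, so that
\begin{equation}\label{sub}
\int_\cO f^r(t)\psi(t)\le\int_\cO f_0^r\,\psi(0)+\int_0^t\!\!\int_\cO f^r\big(\cT\psi+3(r-1)\psi\big).
\end{equation}
Letting $r\to1$, this also holds for $r=1$. By Cauchy-Schwarz and \eqref{energy}, $f|u-v|\in\Ld^1((0,t)\times\cO)$. Multiplying by a cut-off $\chi(v/L)$ and letting $L\to\infty$, we may therefore use in \eqref{sub} any smooth $\psi=\psi(v)\ge0$ which is bounded together with its gradient. In particular $\int_\cO f(t)\le\int_\cO f_0$.

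\subsection{Earlier approaches}

\textbullet\ \ On the torus, Choi and Kwon \cite{ChKw} found that a bound on $\rho_f$ lets the dissipation control a modulated energy, which then decays exponentially. Han-Kwan, Moussa and Moyano \cite{HKMM} obtained this bound for small data. They derive it from the smallness of $\nabla u$ in $\Ld^1_t\Ld^\infty_x$, by a change of variable in velocity going back to \cite{BD}, and they propagate that smallness by a bootstrap. Han-Kwan \cite{HK} treated the whole space. This general scheme is also ours.

\textbullet\ \ In a bounded domain, the proof in \cite{EHKM} first obtains $u\in\Ld^1_\loc(\R_+;\Ld^\infty)$ from a representation formula with exit times, propagation of moments, maximal regularity and the theory of epochs of regularity. It then proves $\Hs^1$ estimates up to so-called strong existence times. Two further rounds of maximal regularity and interpolation give the Lipschitz bound for $t\ge1$, and the bootstrap is run on two conditions at once. To our knowledge, this is the only proof of the theorem so far.

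\textbullet\ \ Later works use higher order energy functionals \cite{LSZ,Dan} or a multiphasic formulation \cite{BEHK} to construct global strong solutions, and \cite{HKMMo} proves weak-strong uniqueness for the coupled system. They are set in the whole space or on the torus. The norm $\|g\|_{\Ld^1}$ appears in \cite{Dan} as the bound for the density.

\subsection{Main results}

\begin{theorem}\label{thm}
There exist $\varepsilon,c>0$, depending only on $\Omega$, with the following property. Let $(u_0,f_0)$ be admissible, with $u_0\in\Ld^4_{\dv}$ and $M_6f_0+N_qf_0<\infty$ for some $q>3$. Assume that
\begin{equation}\label{small}
(1+K)^6\,\E(0)\le\varepsilon,\qquad\|u_0\|_4\le\varepsilon .
\end{equation}
Then every weak solution with data $(u_0,f_0)$ satisfies, for all $t\ge0$,
\begin{equation}\label{concl}
\|\rho_f(t)\|_\infty\le8\|g\|_{\Ld^1(\R^3)},\qquad
\E(t)\le8\,\E(0)\exp\Big(-\frac{c\,t}{1+K}\Big).
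\end{equation}
Moreover $\int_0^\infty\|\nabla u\|_\infty\dd t\le1/3$, and $f(t)$ vanishes for $|v|>2d_\Omega(1+1/t)$.
\end{theorem}

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm}, the $1$-Wasserstein distance on $\overline\Omega\times\R^3$ satisfies
\[
\W_1\big(f(t),\rho_f(t)\otimes\delta_{v=0}\big)+\|u(t)\|_2\le4\big(1+\|f_0\|_{\Ld^1(\cO)}^{1/2}\big)\E(0)^{1/2}\exp\Big(-\frac{c\,t}{2(1+K)}\Big),
\]
and $\rho_f(t)$ converges exponentially fast in $\Hs^{-1}(\Omega)$ to some $\rho^\infty\in\Ld^\infty(\Omega)$.
\end{corollary}

\begin{remark}[The theorem of \cite{EHKM}]
The main theorem of \cite{EHKM} asserts that $\rho_f$ is bounded and that $\E$ decays exponentially if $u_0\in\Hs^1_{\dv}$, $M_6f_0+N_qf_0<\infty$ for some $q>3$, and
\begin{equation}\label{smallEHKM}
\varphi(1+N_qf_0)\,\E(0)<\varepsilon_0,\qquad\|\nabla u_0\|_2<\varepsilon_0,
\end{equation}
for some $\varepsilon_0>0$ and some nondecreasing $\varphi$. By \eqref{KN} and the Sobolev inequality $\|u_0\|_4\le C_S\|\nabla u_0\|_2$, this follows from Theorem \ref{thm} with $\varphi(s)=(C_0s)^6$ and $\varepsilon_0=\varepsilon/(1+C_S)$. Neither depends on $q$ or on $M_6f_0$. Corollary \ref{cor} likewise contains the accompanying corollary of \cite{EHKM}. We do not revisit the finer description of $\rho^\infty$ given there.
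\end{remark}

\begin{remark}[Data of unit mass]
If $\int_\cO f_0=1$, at most half of the mass lies in the ball $|v|^3\le3/(8\pi|\Omega|N_qf_0)$, so that $\E(0)\gtrsim(N_qf_0)^{-2/3}$. Thus \eqref{smallEHKM} excludes all data of unit mass as soon as $\varphi(s)\ge s$ and $\varepsilon_0$ is small. This is why we allow any mass and measure the data by $K$. Condition \eqref{small} does admit unit mass. For example, take $u_0=0$ and $f_0=|\Omega|^{-1}\sigma^{-3}\chi(v/\sigma)$, where $\chi$ is a bounded and compactly supported probability density. Then $K\le|\Omega|^{-1}$ and $\E(0)=O(\sigma^2)$ as $\sigma\to0$.
\end{remark}

\medskip
\textbf{Strategy and outline.} The proof closes the following loop on an interval $[0,T]$:
\[
F\text{ small in }\Ld^1\Ld^4\ \Longrightarrow\ \nabla u\text{ small in }\Ld^1\Ld^\infty\ \Longrightarrow\ \rho_f\text{ and }|v|\text{ bounded}\ \Longrightarrow\ F\text{ smaller in }\Ld^1\Ld^4 .
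\]

In Section \ref{sec:energy} we recall, following \cite{ChKw}, how a bound on $\rho_f$ gives exponential decay. We keep track of the decay of the dissipation as well.

In Section \ref{sec:traj} we prove the second implication. We only need that $f(t)$ is \emph{dominated} by the image of $f_0$ under the flow, so exit times play no role. Both bounds are then read off the formula for the position of a particle. That fast particles are absorbed was exploited in \cite{GHKM,E}, and in \cite[Section 8]{EHKM} to build examples. That the final position is a near-identity function of the initial one was used in \cite{HKMM} and \cite[Section 7]{EHKM} to describe $\rho^\infty$. We use these two facts inside the bootstrap.

In Section \ref{sec:prep} we show that $F\in\Ld^1_\loc(\R_+;\Ld^4)$ for every weak solution. The tool is propagation of moments in the manner of \cite{LP,Ham}, applied to powers of $f$. We then prove the first implication by a contraction of Fujita-Kato type \cite{FK}.

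In Section \ref{sec:end} we prove the last implication and conclude. As in \cite{HK}, the force is estimated through a higher moment of $u-v$. Here the bounded velocity support reduces that moment to the dissipation.

\medskip
From now on, $(u,f)$ is a weak solution with admissible data such that $u_0\in\Ld^4_{\dv}$ and $M_6f_0+N_qf_0<\infty$ for some $q>3$. Condition \eqref{small} is used only in the last step.

\section{Energy decay under a bound on the density}\label{sec:energy}

\begin{proposition}\label{prop:energy}
There is $c_0\in(0,1]$ such that the following holds. Let $T>0$ and $\bar\rho\ge0$ be such that $\|\rho_f(t)\|_\infty\le\bar\rho$ whenever $1\le t\le T$. Then, with $\lambda:=c_0/(1+\bar\rho)$,
\[
\E(T)\le8\,\E(0)e^{-2\lambda T},\qquad\int_0^Te^{\lambda t}\D(t)\dd t\le9\,\E(0).
\]
\end{proposition}

\begin{proof}
For almost every $t$ with $1\le t\le T$, the bound $|v|^2\le2|u|^2+2|u-v|^2$ and the Poincar\'e inequality give
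\[
2\E\le(1+2\bar\rho)\|u\|_2^2+2\int_\cO f|u-v|^2\le C(1+\bar\rho)\D .
\]
So $\D\ge2\lambda\E$ at these times, for a suitable $c_0$. The function $H(t):=\E(T)+\int_t^T\D$ is absolutely continuous and nonincreasing. By \eqref{energy}, $H\le\E$ at $t=0$ and almost everywhere on $[0,T]$. Hence $H'=-\D\le-2\lambda H$ for almost every $t\in[1,T]$. As $\lambda\le1$, we obtain
\[
H(t)\le\E(0)e^{-2\lambda(t-1)_+}\le8\,\E(0)e^{-2\lambda t},\qquad0\le t\le T.
\]
At $t=T$ this is the first claim. For the second, an integration by parts gives
\[
\int_0^Te^{\lambda t}\D\dd t\le H(0)+\lambda\int_0^Te^{\lambda t}H\dd t\le9\,\E(0).\qedhere
\]
\end{proof}

\section{The trajectories}\label{sec:traj}

In this section we assume that, for some $T>0$,
\begin{equation}\label{Lip}
\int_0^T\|\nabla u(t)\|_\infty\dd t\le\frac13 .
\end{equation}
We extend $u$ by $0$ outside $\Omega$. Since $u(t)\in\Hs^1_0(\Omega)$ for almost every $t$, the extension is Lipschitz on $\R^3$ with constant $\|\nabla u(t)\|_\infty$, and
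\begin{equation}\label{uinf}
\|u(t)\|_\infty\le d_\Omega\|\nabla u(t)\|_\infty .
\end{equation}
The system $\dot\X=\V$, $\dot\V=u(t,\X)-\V$ thus has a flow on $\R^6$. We denote by $\Z_t(x,v)=(\X_t,\V_t)(x,v)$ the solution issued from $(x,v)$ at time $0$. It satisfies
\begin{align}
\V_t&=e^{-t}v+\int_0^te^{s-t}u(s,\X_s)\dd s,\label{V}\\
\X_t&=x+(1-e^{-t})v+\int_0^t(1-e^{s-t})u(s,\X_s)\dd s .\label{X}
\end{align}

\subsection{Comparison with the flow}

\begin{lemma}\label{lem:dom}
Assume \eqref{Lip}. For every $t\in(0,T]$ and every Borel function $\phi\ge0$ on $\R^6$,
\[
\int_\cO f(t)\,\phi\le\int_\cO f_0\;\phi\circ\Z_t .
\]
\end{lemma}

\begin{proof}
Both sides are integrals of $\phi$ against finite Borel measures, so we may assume $\phi\in\mathscr C_c^\infty(\R^6)$. Let $u_m$ be space-time mollifications of $u\mathbf 1_{[0,T]}$. They satisfy \eqref{Lip} and converge to $u$ in $\Ld^1(0,T;\Ld^\infty(\R^3))$. Let $\Z^m_{t,s}$ be the associated flow from time $s$ to time $t$, and set $\psi_m(s):=\phi\circ\Z^m_{t,s}$.

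The function $\psi_m\ge0$ belongs to $\mathscr C_c^\infty([0,t]\times\R^6)$. It is constant along the flow of $u_m$, so $\cT\psi_m=(u-u_m)\cdot\nabla_v\psi_m$. By Gr\"onwall's lemma, $\nabla_v\psi_m$ is bounded uniformly in $m$, and $\Z^m_{t,0}\to\Z_t$ uniformly. It remains to take $r=1$ and $\psi=\psi_m$ in \eqref{sub} and to let $m\to\infty$.
\end{proof}

\subsection{Bounds on the velocities and on the density}

\begin{proposition}\label{prop:traj}
Assume \eqref{Lip}. Let $t\in(0,T]$ and $R(t):=2d_\Omega(1+1/t)$. Then $f(t)$ vanishes for $|v|>R(t)$, and
\begin{equation}\label{rho}
\|\rho_f(t)\|_\infty\le8\int_{|v|\le R(t)}g(v)\dd v\le CK\Big(1+\frac1t\Big)^{1/4}.
\end{equation}
\end{proposition}

\begin{proof}
\textbullet\ \ \emph{Fast particles leave.} By \eqref{Lip} and \eqref{uinf}, the integrals in \eqref{V} and \eqref{X} have modulus at most $d_\Omega/3$. If $x$ and $\X_t(x,v)$ both lie in $\Omega$, then \eqref{X} gives $(1-e^{-t})|v|\le4d_\Omega/3$. Using $(1-e^{-t})^{-1}\le1+1/t$ and then \eqref{V}, we get
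\begin{equation}\label{escape}
x\in\Omega,\ \ \X_t(x,v)\in\Omega\quad\Longrightarrow\quad|v|\le R(t),\ \ |\V_t(x,v)|\le R(t).
\end{equation}
Lemma \ref{lem:dom}, with $\phi$ the indicator function of $\Omega\times\{|v|>R(t)\}$, proves the first claim.

\textbullet\ \ \emph{Particles with the same initial velocity do not cluster.} Fix $x,y,v\in\R^3$. Let $Y(s):=\X_s(x,v)-\X_s(y,v)$ and $\mu:=\max_{[0,t]}|Y|$. By \eqref{X} and \eqref{Lip},
\[
|Y(s)-(x-y)|\le\mu/3,\qquad0\le s\le t.
\]
Hence $\mu\le\frac32|x-y|$, and then $|Y(t)|\ge\frac12|x-y|$. The map $x\mapsto\X_t(x,v)$ is therefore injective, with a $2$-Lipschitz inverse on its range. So the preimage of a Borel set $B\subset\Omega$ has measure at most $8|B|$. Lemma \ref{lem:dom} with $\phi=\mathbf 1_{B\times\R^3}$, together with \eqref{escape}, now yields
\[
\int_B\rho_f(t)\dd x\le\int_{|v|\le R(t)}g(v)\,\big|\{x\mid\X_t(x,v)\in B\}\big|\dd v\le8|B|\int_{|v|\le R(t)}g(v)\dd v .
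\]
This is the first inequality in \eqref{rho}. The second follows from the definition of $K$.
\end{proof}

\section{Two preliminaries to the bootstrap}\label{sec:prep}

We denote by $\cS(w_0,G)$ the solution of the Stokes system with datum $w_0$ and force $G$ given by Duhamel's formula. Its properties are collected in Lemma \ref{lem:stokes}.

\subsection{Local integrability of the Brinkman force}

This subsection is purely qualitative: it ensures that the quantity we bootstrap is finite. We fix $T>0$, and constants may here depend on $T$ and on the solution. Recall that $f$ is bounded on $(0,T)\times\cO$.

\begin{lemma}\label{lem:moment}
Let $(p,r)$ be either $(6,7/5)$ or $(17,4)$. If $u\in\Ld^1(0,T;\Ld^p)$, then $F\in\Ld^1(0,T;\Ld^r)$.
\end{lemma}

\begin{proof}
In both cases $p>4r$ and $p-3r\le5$. Set $\theta(t):=1+\|u(t)\|_p$ and $U:=|u|/\theta$, so that $\theta\in\Ld^1(0,T)$ and $\|U(t)\|_p\le1$. Let $\ell\ge1$ and $0\le h\le C\jv^{\ell-1}$. Separating the regions $\jv\ge U$ and $\jv<U$, we find at each point $(t,x)$
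\begin{equation}\label{split}
|u|\int_{\R^3}h\dd v\le\theta\int_{\R^3}\jv h\dd v+C\theta\,U^{\ell+3}.
\end{equation}

\textbullet\ \ \emph{A moment of $f^r$.} Let $k:=p-3$. For $\sigma>0$, the weight $\omega_\sigma(v):=(\jv^{-1}+\sigma)^{-k}$ is smooth and bounded, and $|\nabla\omega_\sigma|\le k\,\omega_\sigma/\jv$. Thus $\cT\omega_\sigma\le k(1+|u|/\jv)\omega_\sigma$. The function $I_\sigma(t):=\int_\cO f^r(t)\omega_\sigma$ is bounded on $[0,T]$. We apply \eqref{sub} with $\psi=\omega_\sigma$, and then \eqref{split} with $h=f^r\omega_\sigma/\jv$ and $\ell=k$. Since $\int_\Omega U^{k+3}\le1$, this gives
\[
I_\sigma(t)\le I_\sigma(0)+C\int_0^t\theta(s)\big(1+I_\sigma(s)\big)\dd s,
\]
with $C$ independent of $\sigma$. As $f_0\le C\jv^{-3}$, we also have
\[
I_\sigma(0)\le\int_\cO f_0^r\jv^{p-3}\le C\int_\cO f_0\jv^{p-3r}\le C\int_\cO f_0\jv^5<\infty .
\]
By Gr\"onwall's lemma and monotone convergence as $\sigma\to0$, the integral $\int_\cO f^r(t)\jv^k$ is bounded on $[0,T]$.

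\textbullet\ \ \emph{The force.} Let $m:=\int_{\R^3}\jv f\dd v$. By H\"older's inequality,
\[
m^r\le\Big(\int_{\R^3}\jv^{-\frac{k-r}{r-1}}\dd v\Big)^{r-1}\int_{\R^3}f^r\jv^k\dd v .
\]
The first integral converges because $p>4r$. Hence $m\in\Ld^\infty(0,T;\Ld^r)$. Finally, \eqref{split} with $h=f$ and $\ell=1$ gives $|F|\le m+|u|\rho_f\le2\theta m+C\theta U^4$. Since $4r<p$, we conclude that $\|F(t)\|_r\le C\theta(t)$.
\end{proof}

\begin{proposition}\label{prop:loc}
For every $T>0$, we have $F\in\Ld^1(0,T;\Ld^4)$.
\end{proposition}

\begin{proof}
By Sobolev embedding $u\in\Ld^2(0,T;\Ld^6)$, so Lemma \ref{lem:moment} gives $F\in\Ld^1(0,T;\Ld^{7/5})$. Moreover $\|(u\cdot\nabla)u\|_{3/2}\le\|u\|_6\|\nabla u\|_2$ is integrable in time. Thus $G:=F-(u\cdot\nabla)u$ belongs to $\Ld^1(0,T;\Ld^{7/5})$. By Lemma \ref{lem:stokes}\,(i), $u=\cS(u_0,G)\in\Ld^1(0,T;\Ld^{17})$. We conclude by applying Lemma \ref{lem:moment} once more.
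\end{proof}

\subsection{A Lipschitz estimate for the fluid velocity}

\begin{proposition}\label{prop:fluid}
There is $\delta>0$, depending only on $\Omega$, such that for every $T>0$
\[
\|u_0\|_4\le\delta\quad\text{and}\quad\int_0^T\|F(t)\|_4\dd t\le\delta\qquad\Longrightarrow\qquad\int_0^T\|\nabla u(t)\|_\infty\dd t\le\frac13 .
\]
\end{proposition}

\begin{proof}
We regard $F$ as a given force. Equip $\mathcal Y:=\Ld^\infty(0,T;\Ld^4)\cap\Ld^1(0,T;\mathscr C^1(\overline\Omega))$ with the sum of the two norms, so that
\[
\|(w\cdot\nabla)w'\|_{\Ld^1(0,T;\Ld^4)}\le\|w\|_{\mathcal Y}\|w'\|_{\mathcal Y}.
\]
Let $C_*\ge1$ be the constant of Lemma \ref{lem:stokes}\,(ii), and set $\eta:=1/(3C_*)$ and $\delta:=\eta^2$. On the closed ball of radius $\eta$ of $\mathcal Y$, the map $\Phi(w):=\cS\big(u_0,F-(w\cdot\nabla)w\big)$ satisfies
\[
\|\Phi(w)\|_{\mathcal Y}\le C_*(2\delta+\eta^2)=\eta,\qquad
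\|\Phi(w)-\Phi(w')\|_{\mathcal Y}\le2C_*\eta\|w-w'\|_{\mathcal Y}=\tfrac23\|w-w'\|_{\mathcal Y}.
\]
It therefore has a fixed point $w$, with $\|w\|_{\mathcal Y}\le\eta\le1/3$. By Lemma \ref{lem:stokes}\,(iii), $w$ is a weak solution of \eqref{NS} in the energy class, with the same datum and the same force as $u$. It also belongs to $\Ld^8(0,T;\Ld^4)$. Since $u$ satisfies \eqref{Leray}, Theorem \ref{thm:serrin} shows that $u=w$.
\end{proof}

\section{End of the proof}\label{sec:end}

Set
\[
\Theta(T):=\int_0^T\|F(t)\|_4\dd t .
\]
By Proposition \ref{prop:loc}, $\Theta$ is finite and continuous on $\R_+$, and $\Theta(0)=0$.

\begin{proposition}\label{prop:close}
There is $C_1>0$, depending only on $\Omega$, such that \eqref{Lip} implies
\[
\Theta(T)\le C_1\big((1+K)^6\,\E(0)\big)^{1/4}.
\]
\end{proposition}

\begin{proof}
Let $b(t):=1+1/t+\|\nabla u(t)\|_\infty$. By Proposition \ref{prop:traj} and \eqref{uinf}, we have $\rho_f\le CKb^{1/4}$, and $|u-v|\le Cb$ wherever $f\ne0$. H\"older's inequality in $v$ gives
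\[
|F|^4\le\rho_f^3\int_{\R^3}f|u-v|^4\dd v\le CK^3b^{11/4}\int_{\R^3}f|u-v|^2\dd v ,
\]
and hence $\|F\|_4\le CK^{3/4}b^{11/16}\D^{1/4}$.

By \eqref{rho}, Proposition \ref{prop:energy} applies with $\bar\rho=CK$, for which $1\le1/\lambda\le C(1+K)$. Since $b^{11/12}\le1+t^{-11/12}+\|\nabla u\|_\infty$, we have $\int_0^Te^{-\lambda t/3}b^{11/12}\dd t\le C/\lambda$ by \eqref{Lip}. H\"older's inequality in time then yields
\[
\Theta(T)\le CK^{3/4}\Big(\int_0^Te^{-\lambda t/3}b^{11/12}\dd t\Big)^{3/4}\Big(\int_0^Te^{\lambda t}\D\dd t\Big)^{1/4}
\le C\Big(\frac K\lambda\Big)^{3/4}\E(0)^{1/4},
\]
and $K/\lambda\le C(1+K)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Choose $\varepsilon\in(0,\delta]$ such that $C_1\varepsilon^{1/4}\le\delta/2$, and assume \eqref{small}. If $\Theta(T)\le\delta$, then \eqref{Lip} holds by Proposition \ref{prop:fluid}, and Proposition \ref{prop:close} gives $\Theta(T)\le\delta/2$. The continuous function $\Theta$ starts from $0$ and never takes the value $\delta$, so $\Theta<\delta$ on $\R_+$.

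Consequently \eqref{Lip} holds for every $T>0$. Proposition \ref{prop:traj} gives the bounds on $\rho_f$ and on the velocity support. Proposition \ref{prop:energy}, with $\bar\rho=CK$, gives the decay of $\E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Transporting $f(t)$ by the map $(x,v)\mapsto(x,0)$, we get
\[
\W_1\big(f(t),\rho_f(t)\otimes\delta_{v=0}\big)\le\int_\cO f(t)|v|\le\big(2\|f_0\|_{\Ld^1(\cO)}\E(t)\big)^{1/2}.
\]
Also $\|u(t)\|_2^2\le2\E(t)$, so the first claim follows from \eqref{concl}.

Next, take $\beta(z)=z$ and $\psi=\zeta(x)\chi(v/L)$ in \eqref{Green}, with $\zeta\in\mathscr C_c^\infty(\Omega)$, and let $L\to\infty$. This gives $\int_\Omega(\rho_f(t)-\rho_f(s))\zeta=\int_s^t\int_\Omega j_f\cdot\nabla\zeta$. Since $\|j_f\|_2^2\le2\|\rho_f\|_\infty\E$, we obtain
\[
\|\rho_f(t)-\rho_f(s)\|_{\Hs^{-1}(\Omega)}\le4\|g\|_{\Ld^1}^{1/2}\int_s^t\E(\tau)^{1/2}\dd\tau .
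\]
By \eqref{concl}, $\rho_f(t)$ converges exponentially fast in $\Hs^{-1}(\Omega)$, and its limit is bounded by $8\|g\|_{\Ld^1}$.
\end{proof}

\appendix
\section{Appendix}

\subsection{The Stokes semigroup}

Let $1<r<\infty$. The Leray projection $\mathbb P$ is bounded from $\Ld^r(\Omega)$ onto $\Ld^r_{\dv}$ \cite{FM}. The Stokes operator $A=-\mathbb P\Delta$, with domain $\W^{2,r}\cap\W^{1,r}_0\cap\Ld^r_{\dv}$, is invertible and generates a bounded analytic semigroup on $\Ld^r_{\dv}$, and these semigroups agree for different values of $r$ \cite{Sol,Giga}. Thus $S(t):=e^{-tA}\mathbb P$ satisfies, for some $C,\nu>0$ depending on $r$ and $\Omega$,
\begin{equation}\label{analytic}
\|S(t)h\|_r+t\|S(t)h\|_{\W^{2,r}}\le Ce^{-\nu t}\|h\|_r,\qquad t>0 .
\end{equation}
We define
\[
\cS(w_0,G)(t):=S(t)w_0+\int_0^tS(t-s)G(s)\dd s .
\]
The \emph{energy class} is $\Ld^\infty(0,T;\Ld^2_{\dv})\cap\Ld^2(0,T;\Hs^1_{\dv})$. By the Stokes system we mean $\partial_tw-\Delta w+\nabla\pi=G$, $\dv\,w=0$, $w_{|\partial\Omega}=0$, $w(0)=w_0$.

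\begin{lemma}\label{lem:stokes}
Let $T>0$ and $w_0\in\Ld^2_{\dv}$.
\begin{enumerate}
\item[(i)] If $G\in\Ld^1(0,T;\Ld^{7/5})$, then $\cS(w_0,G)\in\Ld^1(0,T;\Ld^{17})$, and any weak solution of the Stokes system in the energy class equals $\cS(w_0,G)$.
\item[(ii)] There is $C_*\ge1$, depending only on $\Omega$, such that
\[
\|\cS(w_0,G)\|_{\Ld^\infty(0,T;\Ld^4)}+\|\cS(w_0,G)\|_{\Ld^1(0,T;\mathscr C^1(\overline\Omega))}\le C_*\big(\|w_0\|_4+\|G\|_{\Ld^1(0,T;\Ld^4)}\big).
\]
\item[(iii)] If $G\in\Ld^1(0,T;\Ld^2)$, then $\cS(w_0,G)$ is a weak solution of the Stokes system in the energy class.
\end{enumerate}
\end{lemma}

\begin{proof}
The Gagliardo-Nirenberg inequalities
\[
\|w\|_{17}\le C\|w\|_{\W^{2,7/5}}^{117/119}\|w\|_{7/5}^{2/119},\qquad
\|w\|_{\mathscr C^1(\overline\Omega)}\le C\|w\|_{\W^{2,4}}^{7/8}\|w\|_4^{1/8},
\]
combined with \eqref{analytic}, give
\[
\|S(t)h\|_{17}\le Ct^{-117/119}e^{-\nu t}\|h\|_{7/5},\qquad
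\|S(t)h\|_{\mathscr C^1(\overline\Omega)}\le Ct^{-7/8}e^{-\nu t}\|h\|_4 .
\]
Both kernels are integrable on $\R_+$. With Fubini's theorem and \eqref{analytic} for $r=4$, this proves (ii) and the first part of (i).

Let $(e_i)$ be an orthonormal basis of $\Ld^2_{\dv}$ made of eigenfunctions of $A$, with eigenvalues $\mu_i$. As $\Hs^1_{\dv}\subset\Ld^{7/2}$, we may test the Stokes system against $e_i$. A field $w$ in the energy class is then a weak solution if and only if, for all $i$ and almost all $t$,
\[
(w(t),e_i)=e^{-\mu_it}(w_0,e_i)+\int_0^te^{-\mu_i(t-s)}(G(s),e_i)\dd s .
\]
The right-hand sides are the coefficients of $\cS(w_0,G)(t)$, which lies in $\Ld^2_{\dv}$ for almost every $t$. This completes (i). The same expansion shows that $h\mapsto S(\cdot)h$ is bounded from $\Ld^2$ into the energy class, and (iii) follows from Minkowski's inequality.
\end{proof}

\subsection{Weak-strong uniqueness for the Navier-Stokes equations}

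The following is a special case of the theorem of Serrin and Masuda, see \cite[Chapter V, Theorem 1.5.1]{Sohr}.

\begin{theorem}\label{thm:serrin}
Let $u_0\in\Ld^2_{\dv}$ and let $F\in\Ld^1(0,T;\Ld^2)$ be a given force. Let $u$ and $w$ be two weak solutions of \eqref{NS} in the energy class, with datum $u_0$ and force $F$. If $u$ satisfies \eqref{Leray} for almost every $t\in(0,T)$ and $w\in\Ld^8(0,T;\Ld^4)$, then $u=w$.
\end{theorem}

\end{document}
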